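# A short proof of the Duan–Long theorem on closed geodesics of bumpy Finsler 3-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan and Long proved that a bumpy irreversible Finsler metric on a rational homology 3-sphere has either exactly two prime closed geodesics, both non-hyperbolic, or at least three prime closed geodesics. We give a short proof that needs no classification of Poincaré maps and no index jump theorem. It compares the first two terms of the Morse series at $t=1$. The same proof shows that there are always at least two non-hyperbolic prime closed geodesics or at least four prime closed geodesics.

## 1. Introduction

Let $F$ be a Finsler metric on a closed connected manifold $M$. Closed geodesics $c:\mathbb R/\mathbb Z\to M$ are non-constant and, as in [DL2], are counted up to shifts of the parameter. The iterates of $c$ are $c^m(\tau)=c(m\tau)$, $m\ge1$, and $c$ is *prime* if it is not a proper iterate.

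Write $i(c)$ for the Morse index, $\mu_c=\lim i(c^m)/m$ for the mean index, and $P_c$ for the linearized Poincaré map. The geodesic $c$ is *hyperbolic* if $P_c$ has no eigenvalue on the unit circle. The metric is *bumpy* if no $P_c$ has a root of unity as an eigenvalue. We call a prime closed geodesic *even* or *odd* according to the parity of its index.

**Theorem A** (Duan–Long [DL2, Theorem 1.1]). *A bumpy irreversible Finsler metric on a rational homology 3-sphere has either exactly two prime closed geodesics, both non-hyperbolic, or at least three prime closed geodesics.*

### Previous work

The proof in [DL2] divides Poincaré maps into four normal forms and applies Long's iteration formula to each. It then excludes 25 subcases. It also uses Rademacher's mean index identity [R1], a theorem of Bangert and Klingenberg [BK], the common index jump theorem of Long and Zhu [LZ], and the existence of two closed geodesics on bumpy spheres [DL1, R3].

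The existence of two closed geodesics has since received other proofs [R4, AGKM]. Stronger multiplicity results are known under hypotheses on the indices. For a bumpy metric on $S^3$ with finitely many prime closed geodesics, they are as follows.

- Duan, Long and Wang [DLW] obtain four prime closed geodesics, two of them non-hyperbolic, if all indices are at least $2$.
- Duan and Qi [DQ] obtain four if no index is zero, using [DL2] as an input. Liu and Qi [LQ] extend this to space forms.
- Abreu and Macarini [AM] prove a sharp bound for a large class of Reeb flows. Here its main hypothesis is that some odd degree contains no good orbit (see §2).

These results rest on refinements of the common index jump theorem. Their hypotheses exclude the longest subcase of [DL2], a hyperbolic geodesic of index $1$ together with a geodesic of index $0$. I know of no earlier proof of the unconditional Theorem A other than the original one.

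### What is new

We give a direct proof of the following stronger statement.

**Theorem B.** *Suppose that a bumpy Finsler metric on a closed connected 3-manifold has at most three prime closed geodesics. Then among them are an even one $c$ and an odd one $d$ with*
$$0<\mu_c<2,\qquad 0<\mu_d<1 .$$

*Theorem B implies Theorem A.* The interval $(0,2)$ contains no even integer and $(0,1)$ contains no integer. Hence $\mu_c\ne i(c)$ and $\mu_d\neq i(d)$. The index and mean index of a hyperbolic geodesic are equal (Lemma 1(c)). So $c$ and $d$ are two distinct non-hyperbolic prime closed geodesics. ∎

This also recovers the refinement [DL2, Theorem 3.6], because the two normal forms excluded there satisfy $i(c^m)=m\,i(c)$.

For simply connected $M$, we use only the three classical facts in §2 and the equidistribution of the multiples of an irrational number. None of the normal forms or four theorems listed above is assumed. This is the case to which the argument of [DL2] applies as written, since it uses the Betti numbers of the loop space of $S^3$. Non-trivial fundamental groups are treated in §5.

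The first term of our expansion gives Rademacher's identity. The second gives an inequality that replaces the whole case analysis. Counting progressions by the second term of a generating function is a familiar device for exact covering systems; compare [F]. The number $4$ that appears is the invariant $r_M$ of [AM] in this setting. The recent preprint [MI] gives a mean index criterion for the parallel problem of closed characteristics, and I claim no priority over it for inequalities of this type. What is claimed as new is the short proof of Theorem A and its strengthening to Theorem B.

## 2. Three classical facts

Assume that $F$ is bumpy and has finitely many prime closed geodesics. An iterate $c^m$ of a prime $c$ is *good* if $i(c^m)\equiv i(c)\pmod 2$. Let $n_q\in\mathbb N_0\cup\{\infty\}$ be the total number of good iterates of index $q$. Let $\Lambda M$ be the free loop space, identify $M$ with the constant loops, and put $b_q=\dim H_q^{S^1}(\Lambda M,M;\mathbb Q)$.

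**(I) Bott's formula** ([B]; see [R2] for Finsler metrics). For each closed geodesic $c$ there is a function $I$ from the unit circle to $\mathbb N_0$ such that
$$i(c^m)=\sum_{z^m=1}I(z).$$
It satisfies $I(\bar z)=I(z)$ and is locally constant away from the eigenvalues of $P_c$.

**(II) The Morse relations** ([R1], [R2, §6]). There are $Q_q\in\mathbb N_0\cup\{\infty\}$, with $Q_{-1}=0$, such that
$$n_q=b_q+Q_q+Q_{q-1}\qquad(q\ge0).$$
The same holds on the component of contractible loops.

No finiteness of $n_q$ is needed here. A good iterate has local equivariant homology $\mathbb Q$, in the degree equal to its index, and any other iterate has none [R2, Satz 6.11]. In the spectral sequence of the energy filtration, $Q_q$ is the sum of the ranks of the differentials from total degree $q+1$ to total degree $q$.

**(III) The Betti numbers** ([H], [R1, Remark 2.5]). If $M$ is a simply connected closed 3-manifold, and hence homotopy equivalent to $S^3$, then
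$$\sum_q b_qt^q=t^2+2t^4+2t^6+2t^8+\cdots .$$

## 3. The iterates of one geodesic

Fix a prime closed geodesic $c$ and write $\mu=\mu_c$.

**Lemma 1.**

(a) *Either all iterates $c^m$ are good, or exactly those with $m$ odd.*

(b) *The sequence $\delta(m)=i(c^m)-m\mu$ is bounded and has mean zero along every arithmetic progression.*

(c) *If $c$ is hyperbolic or $\mu=0$, then $i(c^m)=m\mu$ for all $m$.*

*Proof.* Since $F$ is bumpy, the eigenvalues of $P_c$ on the unit circle are $e^{\pm2\pi\sqrt{-1}\,\alpha_j}$ with $\alpha_j\in(0,\frac12)$ irrational. Away from these points, (I) gives $I=a+\sum_jk_j\chi_j$. Here $a$ and $k_j$ are integers and $\chi_j$ is the indicator function of the arc $\{e^{2\pi\sqrt{-1}\,u}:|u|<\alpha_j\}$.

This arc contains $2\lfloor m\alpha_j\rfloor+1$ of the $m$-th roots of unity, and none of these roots is an eigenvalue. Hence
$$i(c^m)=am+\sum_jk_j\bigl(2\lfloor m\alpha_j\rfloor+1\bigr).$$
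So $i(c^m)-i(c)\equiv a(m-1)\pmod2$, which proves (a).

The formula also shows that $\mu=a+2\sum_jk_j\alpha_j$, which is the average of $I$ over the circle, and that
$$\delta(m)=\sum_jk_j\bigl(1-2\{m\alpha_j\}\bigr).$$
Along any arithmetic progression the fractional parts $\{m\alpha_j\}$ are equidistributed, so they have mean $\frac12$. This proves (b).

If $c$ is hyperbolic, the sum for $\delta$ is empty. If $\mu=0$, the non-negative step function $I$ vanishes away from the eigenvalues, so every $i(c^m)$ is zero. This proves (c). ∎

By (b), we may replace $i(c^m)$ by $m\mu$ without changing the first two terms of the generating series.

**Lemma 2.** *Suppose $\mu>0$, and let $m$ run through a progression $p,\,p+h,\,p+2h,\dots$ of positive integers. Then, as $s\downarrow0$,*
$$\sum_m e^{-s\,i(c^m)}=\frac1{h\mu s}+\frac12-\frac ph+o(1).$$

*Proof.* Since $\delta$ is bounded, the series converges for $s>0$, and $e^{-s\delta(m)}=1-s\delta(m)+O(s^2)$ uniformly in $m$. As $\sum_me^{-sm\mu}=O(1/s)$, we get
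$$\sum_me^{-s\,i(c^m)}=\sum_me^{-sm\mu}-s\sum_m\delta(m)e^{-sm\mu}+O(s).$$
The first term on the right is $e^{-sp\mu}/(1-e^{-sh\mu})$, which has the stated expansion.

For the second term, put $r=e^{-sh\mu}$ and $S_\ell=\delta(p)+\delta(p+h)+\dots+\delta(p+\ell h)$. Then $s=O(1-r)$, and $S_\ell=o(\ell)$ by Lemma 1(b). Summation by parts gives
$$(1-r)\sum_{\ell\ge0}\delta(p+\ell h)r^\ell=(1-r)^2\sum_{\ell\ge0}S_\ell r^\ell\longrightarrow0 .$$
So the second term is $o(1)$. ∎

## 4. Proof of Theorem B for simply connected $M$

**Step 1: all mean indices are positive.** By Lemma 1, the indices of the iterates of a prime geodesic either tend to infinity or are all zero. Hence $n_1<\infty$. Since $b_0=0$, (II) gives $n_0=Q_0\le n_1<\infty$. A prime geodesic of mean index zero would have infinitely many good iterates of index $0$, so there is none.

**Step 2: two terms of the Morse series.** For a prime $c$, put $\varepsilon_c=1$ if all its iterates are good, and $\varepsilon_c=0$ otherwise. Lemma 2, with $(p,h)=(1,1)$ or $(1,2)$ respectively, gives
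$$\sum_{c^m\text{ good}}e^{-s\,i(c^m)}=\frac{\rho_c}{s}-\frac{\varepsilon_c}2+o(1),\qquad \rho_c=\frac{1+\varepsilon_c}{2\mu_c}.\tag{1}$$

Put $t=e^{-s}\in(0,1)$. By (III),
$$B:=\sum_qb_qt^q=\frac{2}{e^{2s}-1}-e^{-2s}=\frac1s-2+o(1).$$

Let $N_+,N_-$ be the even and odd parts of $\sum n_qt^q$, and let $Q_+,Q_-$ be those of $\sum Q_qt^q$. These series converge, by (1) and because $Q_q\le n_q$. Since $B$ is even, (II) reads
$$N_+-B=Q_++tQ_-,\qquad N_-=Q_-+tQ_+ .$$
As $Q_\pm\ge0$ and $t<1$, it follows that
$$e^{-s}N_-\ \le\ N_+-B\ \le\ e^{s}N_- .\tag{2}$$

By the definition of a good iterate, $N_+$ is the sum of the series (1) over the even prime geodesics, and $N_-$ is the sum over the odd ones. Let $\rho_\pm$ and $\varepsilon_\pm$ be the corresponding sums of the $\rho_c$ and $\varepsilon_c$. Then
$$N_+-B=\frac{\rho_+-1}{s}+2-\frac{\varepsilon_+}2+o(1),\qquad e^{\pm s}N_-=\frac{\rho_-}{s}\pm\rho_--\frac{\varepsilon_-}2+o(1).$$
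Comparing the coefficients of $1/s$ in (2) gives Rademacher's identity
$$\sum_{c\text{ even}}\rho_c=1+\sum_{d\text{ odd}}\rho_d.\tag{3}$$
The poles in (2) therefore cancel. The constant terms in its right-hand inequality give
$$\sum_{c\text{ even}}\varepsilon_c+\sum_{d\text{ odd}}(2\rho_d-\varepsilon_d)\ \ge\ 4.\tag{4}$$

**Step 3: conclusion.** The left side of (4) has at most three terms, so one of them exceeds $1$. Since $\varepsilon_c\le1$, that term belongs to an odd geodesic $d$. Thus
$$1+\varepsilon_d<2\rho_d\le\frac{1+\varepsilon_d}{\mu_d},$$
and so $\mu_d<1$.

Since $\rho_d>0$, the right side of (3) exceeds $1$. Its left side has at most two terms, so some even geodesic $c$ satisfies $\frac12<\rho_c\le1/\mu_c$. Hence $\mu_c<2$. Both mean indices are positive by Step 1. ∎

## 5. Non-trivial fundamental groups

**Finite fundamental group.** Let $\Gamma=\pi_1(M)$ be finite. We run the same proof on the component $\Lambda_0M$ of contractible loops, with $n_q$ counting only contractible good iterates. Two points need checking.

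First, the Betti numbers are still those in (III). For space forms this is due to H. Liu; see [LQ, §2]. Here is the argument. The universal cover $\widetilde M$ is homotopy equivalent to $S^3$. A non-trivial deck transformation has no fixed point, so it has degree $1$ by the Lefschetz formula. It is therefore homotopic to the identity, and so $\Gamma$ acts trivially on $H^{S^1}_*(\Lambda\widetilde M,\widetilde M;\mathbb Q)$.

The map $\Lambda\widetilde M\to\Lambda_0M$ is an $S^1$-equivariant regular covering with group $\Gamma$. The transfer then gives
$$H_*^{S^1}(\Lambda_0M,M;\mathbb Q)\cong H_*^{S^1}(\Lambda\widetilde M,\widetilde M;\mathbb Q).$$
Step 1 is now unchanged, because every closed geodesic has infinitely many contractible iterates.

Second, we need the expansion (1). Let a prime $c$ have order $k$ in $\Gamma$. By Lemma 1(a), the exponents of its contractible good iterates form one of the sets
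$$\{k,2k,3k,\dots\},\qquad\{k,3k,5k,\dots\},\qquad\varnothing .$$
By Lemma 2, the expansion in (1) holds with $(\rho_c,\varepsilon_c)$ equal to
$$\Bigl(\frac1{k\mu_c},1\Bigr),\qquad\Bigl(\frac1{2k\mu_c},0\Bigr),\qquad(0,0)$$
respectively. In each case $\varepsilon_c\in\{0,1\}$ and $0\le\rho_c\le(1+\varepsilon_c)/(2\mu_c)$. Steps 2 and 3 use nothing else about these numbers, so they apply word for word.

**Infinite fundamental group.** Here the hypothesis of Theorem B never holds. By Rademacher and Taimanov [RT, Theorem 2], every Finsler metric on a closed 3-manifold with infinite fundamental group has infinitely many geometrically distinct closed geodesics. Their result depends on the geometrization of 3-manifolds and is used only for this case, which the argument of [DL2] does not address.

This completes the proof of Theorem B, and hence of Theorem A. ∎
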